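# Distribution-Free Estimation of Complementarities among Many Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study consumers who choose among the $2^J$ bundles of $J$ goods. Utility contains a sparse matrix of pairwise interactions with unknown signs and locations. Tastes for the goods have an unknown joint distribution, on which no smoothness, tail or dependence conditions are placed. We construct moment functions that have mean zero conditional on every value of the taste vector. They point identify the interaction matrix from bounded price variation, provided that prices vary on a scale larger than the interactions and that some consumers respond to them. For suitably smooth, known price densities, their variance does not grow with $J$. With $N$ consumers, the resulting estimator has maximal entrywise error of order $\sqrt{\log J/N}$, which is the minimax rate. We also obtain asymptotic normality, a polynomial-time algorithm, and a reweighting formula that predicts demand under bundle discounts without estimating the taste distribution. Identification fails when the price range is narrower than the interaction.

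*JEL classification:* C13, C14, C35.

*Keywords:* Bundle choice; Complementarity; Bounded regressors; High-dimensional estimation; Cluster expansion.

## 1 Introduction

Two goods may be bought together because they are complements, or because people who like one tend to like the other. The two explanations have different implications for pricing and for the value of new products. Separating them has been a central problem in the analysis of bundle demand since Gentzkow (2007); see Berry et al. (2014) for a survey. Applications face a second difficulty, since $J$ goods generate $2^J$ bundles. Empirical work with large choice sets relies on parametric taste distributions (Iaria and Wang, 2020; Ershov et al., 2021).

Several papers dispense with these distributions. Fox and Lazzati (2017) identify interaction effects, including with three or more goods, using regressors with large support. Ouyang, Yang and Zhang (2020) obtain consistent estimators through identification at infinity. Kashaev (2022) allows bounded regressors by letting a latent random coefficient supply the large support. Allen and Rehbeck (2022) bound the share of consumers for whom two goods are complements, and Wang (2023) studies the substitution pattern between two goods using moment inequalities. Ouyang and Yang (2023), the starting point of this paper, estimate index coefficients in a two-good model by matching and test for the presence of an interaction. Their normalization leaves its size undetermined, and additional goods require matching on more variables. In the related setting of entry games, Kline (2016) allows bounded regressors under unimodal errors and estimates interaction effects at a slower than parametric rate.

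This paper shows that the size of every interaction can be estimated at the parametric rate, from bounded prices and without a model for tastes. The required sample size is logarithmic in the number of goods. Suppose that each good interacts with at most $d$ others and that interactions are at most $\gamma$ in absolute value. In our leading example, prices are perturbed independently on a scale $\sigma$ of order $d^2\gamma$. For each pair of goods, a share $q>0$ of consumers have stand-alone valuations within $\sigma$ of the baseline prices. Nothing else is assumed about tastes. A price window of width $O(\sigma\log^2(J/q))$ then identifies the interaction matrix $\Gamma$, and our estimator satisfies
$$
\mathbb E\max_{j,k}|\hat\Gamma_{jk}-\Gamma_{jk}|\le \frac{C\sigma}{q}\sqrt{\frac{\log J}{N}} .
$$
We know of no earlier distribution-free guarantee of this kind for bundle choice. The model has its own restrictions. Utility is quasilinear, interactions are pairwise and common across consumers, and estimation uses the density of the price variation, as would be available in a price experiment. In particular, the model does not nest the nonseparable utilities and random interactions of Ouyang and Yang (2023).

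The argument draws on several known ideas. Choice probabilities are convolutions of one unknown distribution with different polyhedra. We eliminate that distribution by commuting the convolutions, which is the cross-relation device of blind channel identification (Xu, Liu, Tong and Kailath, 1995). The resulting restrictions are in the spirit of functional differencing (Bonhomme, 2012) and of the compensating shifts of Vytlacil and Yildiz (2007). Their weights resemble those of Stoker (1986) and Lewbel (2000).

A direct cross-relation involves all goods, and its size can grow exponentially with $J$. Our main step is to normalize it by the transform of one choice region, which we represent as a polymer partition function. The induction of Dobrushin (1996; see also Kotecký and Preiss, 1986) then controls the normalized relation uniformly in $J$. Logarithmic sample sizes are known for learning Gibbs models (Bresler, 2015), and Haah, Kothari and Tang (2021) obtain them with cluster expansions. Those models have a known parametric form, whereas ours contains an unknown distribution on $\mathbb R^J$.

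Section 2 treats identification, estimation, inference, computation and lower bounds. Section 3 treats counterfactual demand, and Section 4 concludes. Appendices A and B prove the theorems, and Appendix C proves the technical lemmas.

**Notation.** Let $[J]=\{1,\dots,J\}$, and let $e_j$ be the $j$th unit vector. We write $\|\cdot\|_\infty$ for the largest absolute entry, $\circ$ for the entrywise product, and $a(T)=\sum_{l\in T}a_l$. A multi-index $m$ has order $|m|$ and support $\operatorname{supp}m=\{l:m_l>0\}$. For a power series $P(t)=\sum_m c_mt^m$, put $P(\partial)=\sum_mc_m\partial^m$. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

## 2 Bundle Choice with Many Goods

A consumer chooses $y\in\{0,1\}^J$, $J\ge2$, to maximize
$$
U_y=\sum_{j}(X_j+\epsilon_j)y_j+\sum_{j<k}\Gamma_{jk}y_jy_k. \tag{2.1}
$$
Here $X_j$ is an observed exogenous price reduction, measured from a baseline. The taste $\epsilon_j$ collects everything else, including covariate effects, individual effects and a possibly endogenous baseline price. Goods $j$ and $k$ are complements if $\Gamma_{jk}>0$ and substitutes if $\Gamma_{jk}<0$.

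Let $Y_\Gamma(u)$ be the maximizer when $X+\epsilon=u$. Ties occur on a Lebesgue null set and are broken lexicographically. For $1\le d<J$, let $\mathcal G=\mathcal G(d,\gamma)$ be the set of symmetric matrices with zero diagonal, entries in $[-\gamma,\gamma]$, and at most $d$ nonzero entries in each row. The case $d=J-1$ imposes no sparsity.

### 2.1 Identification

Two goods show where the information comes from. Suppose that $\Gamma_{12}=g>0$ and that $\epsilon$ has a smooth density $f_\epsilon$. Then
$$
\partial_1\mathbb E[Y_2|X=x]=\int_0^g f_\epsilon(v-g-x_1,-v-x_2)\,dv,\qquad
\partial_1\partial_2P(Y=(1,0)|X=x)=-f_\epsilon(-x_1,-g-x_2).
$$
The cross-price effect is $g$ times an average density of consumers who are marginal for both goods. That density is revealed by joint purchases at nearby prices.

With more goods, one price change can set off a chain of additions and removals. To account for such chains, we express every choice region as an orthant acted on by a convolution operator. Fix $y$ and put $s_l=2y_l-1$. Comparing $y$ with the bundle that reverses its decisions on a set $T$ shows that $y$ is optimal at $u$ if and only if $a=s\circ(u+\Gamma y)$ satisfies
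$$
a(T)\ge g_T\equiv\sum_{k<l,\ k,l\in T}\Gamma_{kl}s_ks_l\quad\text{for all }T\subset[J]. \tag{2.2}
$$
Singletons give $a\ge0$. For $a\geq 0$ and $V,A\subset[J]$, define
$$
H_V(a)=1[a(T)\ge g_T\text{ for all }T\subset V],\qquad h_A=\sum_{V\subset A}(-1)^{|A\setminus V|}H_V,
$$
$$
\zeta_A(t)=\prod_{l\in A}(-s_lt_l)\int_{\mathbb R_+^A}h_A(a)\exp\Big(\sum_{l\in A}s_la_lt_l\Big)da,\qquad M^V=\sum_{A\subset V}\zeta_A, \tag{2.3}
$$
with $\zeta_\emptyset=1$. Write $M=M^{[J]}$, and use a subscript $y$ to display dependence on the bundle.

Each $h_A$ has bounded support in $\mathbb R_+^A$. When $t$ is replaced by $\partial$, the exponential in (2.3) is a translation, so $M_y(\partial)$ acts on all smooth functions. Put $(\mathcal K_y^\Gamma G)(x)=(M_y(\partial)G)(x-\Gamma y)$ and $O_y=\{u:s\circ u>0\}$. Lemma A.1 shows that, for every $\epsilon$,
$$
\int 1[Y_\Gamma(x+\epsilon)=y]\,G(x)\,dx=\int_{O_y}(\mathcal K^\Gamma_yG)(u-\epsilon)\,du \tag{2.4}
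$$
whenever $G$ is smooth and $G$ and all its derivatives are integrable. The operators $\mathcal K_y^\Gamma$ do not depend on $\epsilon$, and they commute.

Call a positive density $\pi$ on $\mathbb R^J$ **$r$-flat** if it is smooth and
$$
|\partial^m\pi(x)|\le r^{|m|}\pi(x)\quad\text{for all }m\text{ and }x.
$$
Thus $\pi$ varies on the scale $1/r$. Products of univariate $r$-flat densities are $r$-flat, and so are their convolutions with arbitrary distributions. We use $\pi$ as a reference density. It need not be the density of $X$.

For $L\in[3/r,\infty]$, let $\mathcal X=\{x\in\mathbb R^J:\|x\|_\infty\le L\}$ be the price window. Let $\nu(x)$ be the number of coordinates with $|x_l|>L-3/r$. With $\pi_{jk}$ denoting a bivariate marginal of $\pi$, define
$$
\kappa_{jk}=\mathbb E[\pi_{jk}(-\epsilon_j,-\epsilon_k)]>0,\qquad \Delta(\tilde\Gamma)=\max_{j\ne k}\kappa_{jk}|\tilde\Gamma_{jk}-\Gamma_{jk}| .
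$$
The number $\kappa_{jk}$ is the density, under the reference prices, of consumers whose stand-alone utilities for $j$ and $k$ are both zero.

The assumptions involve two absolute constants, $\Lambda\ge2$ and $c_0>0$, which are fixed in the proofs.

- **C1** The pairs $(X_i,\epsilon_i)$, $i\le N$, are i.i.d., and $X$ is independent of $\epsilon$. We observe $X_i$ and $Y_i=Y_\Gamma(X_i+\epsilon_i)$.
- **C2** $\Gamma\in\mathcal G(d,\gamma)$, and $\pi$ is $r$-flat with $rd^2\gamma\le c_0$.
- **C3** $X$ has a density $f$ that is positive on $\mathcal X$, and $W\equiv\int_{\mathcal X}\Lambda^{2\nu}\pi^2/f<\infty$.
- **C4** $\eta\equiv\int_{\{\nu\ge1\}}\Lambda^\nu\pi$ satisfies $dr^2\eta\le c_0\min_{j\ne k}\kappa_{jk}$.

Assumptions C2 and C3 require prices to vary on a scale larger than the interactions. Assumption C4 requires the reference density to have little mass near or beyond the edge of the window. If $X$ itself has a flat density, we may take $\pi=f$ and $L=\infty$. Then $W=1$ and $\eta=0$, so C4 holds for every taste distribution. Bounded examples appear in Corollary 2.1.

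Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals one for $|v|\le L-2/r$, vanishes for $|v|\ge L-1/r$, and satisfies $|\chi_0^{(n)}|\le Cr^n$ for $n\le3$. Put $\chi(x)=\prod_l\chi_0(x_l)$, with $\chi=1$ if $L=\infty$. Given $j$, let $y^0$ and $y^1$ denote $y$ with its $j$th entry set to 0 and 1. Define
$$
G_{jy}=\chi\cdot(1/M_{y^1})(\partial)\pi,\qquad
\varphi_j(x,y;\Gamma)=\begin{cases}[\partial_jM_{y^1}(\partial)G_{jy}](x),&y_j=0,\\ [\partial_jM_{y^0}(\partial)G_{jy}](x+\Gamma e_j),&y_j=1.\end{cases} \tag{2.5}
$$
The series defining $G_{jy}$ converges by Lemma A.2, and $\varphi_j$ vanishes outside $\mathcal X$. For $j\ne k$ and $\tilde\Gamma\in\mathcal G$, the moment function is
$$
\psi_{jk}(\tilde\Gamma)=Y_k\,\varphi_j(X,Y;\tilde\Gamma)/f(X).
$$

**Theorem 2.1.** *Under C1–C3, $\mathbb E[\psi_{jk}(\Gamma)\,|\,\epsilon]=0$ for all $j\ne k$. If C4 also holds, then*
$$
\max_{j\ne k}|\mathbb E\psi_{jk}(\tilde\Gamma)|\ge\tfrac{15}{16}\Delta(\tilde\Gamma)\quad\text{for all }\tilde\Gamma\in\mathcal G .
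$$
*Consequently, no other matrix in $\mathcal G$, combined with any taste distribution, generates the same distribution of $(X,Y)$.*

### 2.2 Moment Estimator

From now on $f$ is known. Let $\bar\psi(\tilde\Gamma)$ be the array of sample means of the $\psi_{jk}(\tilde\Gamma)$, and let $\hat\Gamma$ minimize $\|\bar\psi(\tilde\Gamma)\|_\infty$ over $\mathcal G$. The following bound is the main result.

**Theorem 2.2.** *Under C1–C4, for all $N$ and $J$,*
$$
\mathbb E\max_{j\neq k}\kappa_{jk}|\hat\Gamma_{jk}-\Gamma_{jk}|\le Cr\sqrt{\frac{W\log J}{N}} .
$$

The precision for a pair of goods is therefore governed by the density of consumers who are marginal for that pair. Individual bundles may all have exponentially small probability.

**Corollary 2.1.** *Let C1 hold with $\Gamma\in\mathcal G(d,\gamma)$. Let $\sigma\ge d^2\gamma/c_0$, and suppose that $P(|\epsilon_j|\le\sigma,|\epsilon_k|\le\sigma)\ge q>0$ for all $j\ne k$. There is a fixed symmetric density $\pi_0$ on $\mathbb R$, with $\pi_0(v)\le Ce^{-c\sqrt{|v|}}$, such that the following hold for suitable reference densities.*

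*(i) If $L\ge C\sigma\log^2(J/q)$ and the $X_j$ are independent with density proportional to $\pi_0(v/\sigma)1[|v|\le L]$, then C2–C4 hold with $W\le2$, and*
$$
\mathbb E\|\hat\Gamma-\Gamma\|_\infty\le \frac{C\sigma}{q}\sqrt{\frac{\log J}{N}}.
$$

*(ii) C2–C4 hold, with some finite $W$, for every $f$ that is bounded away from zero on $[-L,L]^J$ for such an $L<\infty$.*

*(iii) If $X\sim N(0,\sigma^2I)$ with $\sigma\ge Cd^2\gamma\sqrt{\log(J/q)}$, then C2–C4 hold with $W\le2$. The bound in (i) holds with an additional factor $\sqrt{\log(J/q)}$.*

Most consumers may never buy a given good at any price in the window, and others may always buy it. The result thus does not rest on prices that push purchase probabilities to zero or one.

**Remark 2.1.** Identification needs no prior knowledge of $f$. If an estimate $\hat f$ is used in $\bar\psi$, the proof of Theorem 2.2 adds
$$
\frac{Cr}{N}\sum_{i:X_i\in\mathcal X}\Lambda^{\nu(X_i)}\pi(X_i)\,\big|1/\hat f(X_i)-1/f(X_i)\big|
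$$
to the bound on $\Delta(\hat\Gamma)$.

### 2.3 Inference

Let $E=\{(j,k):j<k,\ \Gamma_{jk}\ne0\}$ and $\hat E=\{(j,k):j<k,\ |\hat\Gamma_{jk}|>N^{-1/4}\}$. Let $\check\Gamma$ minimize $\max_{(j,k)\in\hat E}|\bar\psi_{jk}|$ over the matrices in $\mathcal G$ whose upper triangle is supported on $\hat E$. A subscript $E$ selects the corresponding entries.

**Theorem 2.3.** *Fix a model that satisfies C1–C4 and $\|\Gamma\|_\infty<\gamma$, and let $N\to\infty$. Then $P(\hat E=E)\to1$ and*
$$
\sqrt N(\check\Gamma-\Gamma)_E\overset d\to N\big(0,\ \mathbb V^{-1}\mathbb E[\psi_E(\Gamma)\psi_E(\Gamma)']\mathbb V^{-1\prime}\big),
$$
*where $\mathbb V$ is the Jacobian of $\tilde\Gamma_E\mapsto\mathbb E\psi_E(\tilde\Gamma)$ at $\Gamma_E$. The asymptotic variance of entry $(j,k)$ is at most $Cr^2W/\kappa_{jk}^2$.*

### 2.4 Computation

The definition of $\hat\Gamma$ involves sums over all sets of goods and a search over sparse matrices. Both can be avoided. We truncate the power series and enumerate connected sets, as in Patel and Regts (2017), and solve the moment equations by a thresholded fixed-point iteration.

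**Theorem 2.4.** *Assume C1–C4 and let $\alpha\in(0,1)$. There is a randomized algorithm that, with probability at least $1-\alpha$, returns $\Gamma^\dagger\in\mathcal G$ with*
$$
\Delta(\Gamma^\dagger)\le C\alpha^{-1}r\big(\sqrt{W\log J/N}+\eta\big).
$$
*For fixed $d$, its number of operations is polynomial in $J$, $N$ and $\log(1/\alpha)$, where an evaluation of $\partial^m\pi/f$ counts as one operation.*

The term $\eta$ arises because the algorithm discards observations near the edge of the window. In Corollary 2.1(i), it is dominated by the sampling error once $L\ge C\sigma\log^2(NJ/q)$.

### 2.5 Lower Bounds

**Theorem 2.5.** *Assume C1.*

*(i) Let $J=2$, let $X$ have a density supported in $[-L,L]^2$, and let $|\Gamma_{12}|>2L$. Whatever the true taste distribution, every interaction of the same sign and larger absolute value generates the same distribution of $(X,Y)$ under some taste distribution.*

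*(ii) Let the $\epsilon_j$ be independent logistic variables with scale $\sigma\ge2\gamma$. For every distribution of $X$ and every estimator $\tilde\Gamma_N$,*
$$
\sup_{\Gamma\in\mathcal G(1,\gamma)}\mathbb E\|\tilde\Gamma_N-\Gamma\|_\infty\ge c\min\big\{\gamma,\ \sigma\sqrt{\log J/N}\big\}.
$$

By part (i), the window in Corollary 2.1 cannot be shortened by more than a factor of order $d^2\log^2(J/q)$ when $\sigma$ takes its smallest value. The tastes in part (ii) satisfy the corollary with an absolute constant $q$. For that $q$, the bound in Corollary 2.1(i) is therefore minimax up to a constant whenever $N\ge(\sigma/\gamma)^2\log J$. Knowing the taste distribution would not improve the rate.

## 3 Counterfactual Demand

A discount for buying two goods together changes one interaction. The operators in (2.4) translate such a change into a signed reweighting of the observed data. For a counterfactual matrix $\Gamma^*$ with transform $M^*$, put
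$$
T_y(t)=\exp\{t'(\Gamma-\Gamma^*)y\}\,M_y^*(t)/M_y(t).
$$
Given $v:\{0,1\}^J\to[-1,1]$, the target is $\tau=\mathbb E\int v(Y_{\Gamma^*}(x+\epsilon))\pi(x)\,dx$. This is a counterfactual outcome averaged over the reference prices.

Compute $\hat\Gamma$ from one sample of size $N$, and let $\hat T$ be the plug-in version of $T$. Let $\hat\tau$ be the mean of
$$
1[\nu(X)=0]\,v(Y)\,(\hat T_Y(\partial)\pi)(X)/f(X)
$$
over an independent sample of size $N$.

**Theorem 3.1.** *Assume C1–C4. For every $\Gamma^*\in\mathcal G(2d,2\gamma)$, every $y$ and every $\epsilon$,*
$$
\int1[Y_{\Gamma^*}(x+\epsilon)=y]\,\pi(x)\,dx=\int1[Y_\Gamma(x+\epsilon)=y]\,(T_y(\partial)\pi)(x)\,dx. \tag{3.1}
$$

*(i) If $\Gamma^*$ adds a given amount in $[-\gamma,\gamma]$ to $\Gamma_{jk}=\Gamma_{kj}$, then $\mathbb E|\hat\tau-\tau|\le C\sqrt{W\log J/N}+C\eta$.*

*(ii) If $\Gamma^*$ sets rows and columns $j$ and $k$ of $\Gamma$ to zero, the same bound holds with its first term multiplied by $dr^2/\min_{l\ne l'}\kappa_{ll'}$.*

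In case (ii), goods $j$ and $k$ are bought exactly when their stand-alone utilities are positive. Taking $v(y)=y_j$, $y_k$ and $y_jy_k$ then estimates the purchase covariance that would remain without interactions. With independent reference prices, this covariance is due entirely to dependence in tastes.

## 4 Conclusions

Complementarity can be separated from correlated tastes without a distributional model, without large support, and at only a logarithmic sampling cost in the number of goods. The same construction gives inference and counterfactual predictions.

Several questions remain. We have not optimized the absolute constants or examined finite-sample performance by simulation. We do not know whether the factor $d^2\log^2(J/q)$ in the width of the window can be removed. Interactions that vary randomly across consumers, and high-dimensional price densities that must be estimated nonparametrically, require further ideas.

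# Appendix

## A Proofs for Section 2

Rescale money so that $r=1$, and put $B=d\gamma$. Then $dB\le c_0$. Lemmas A.1–A.4 hold with absolute constants once $dB$ is below an absolute threshold. Lemma A.3 fixes $\Lambda$, and $c_0$ is chosen last. The lemmas are proved in Appendix C.

A 1-flat density satisfies $\pi(x+v)\le e^{\|v\|_1}\pi(x)$, and its marginals are 1-flat. Each univariate conditional density is at most the integral of the absolute value of its derivative, and hence at most one. These facts also apply to the 1-flat density $\mu(u)=\mathbb E\pi(u-\epsilon)$. In particular, $\kappa_{jk}=\mu_{jk}(0,0)\le1$.

For $\Gamma,\tilde\Gamma\in\mathcal G$, write $\delta=\tilde\Gamma-\Gamma$ and mark objects built from $\tilde\Gamma$ with a tilde. Two goods are adjacent if they interact under either matrix. This graph has degree at most $D=2d$. Let $\bar A$ be the union of a set $A$ and its neighbors.

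**Lemma A.1.** *The function $h_A$ vanishes outside $[0,B]^A$, is zero if $|A|=1$, and satisfies $|h_A|\le2^{|A|}$. Both $h_A$ and $\zeta_A$ factor over the connected components of $A$. Identity (2.4) holds.*

Let $\mathcal A$ be the commutative Banach algebra of series $P=\sum_mc_m(y)t^m$ with
$$
\|P\|=\sum_m4^{|m|}\max_y|c_m(y)|<\infty .
$$
Flatness gives $|\partial^mP_y(\partial)\pi|\le\|P\|\pi$ for every $m$. Hence products in $\mathcal A$ correspond to compositions of operators applied to $\pi$, and exponentials correspond to translations.

Given symmetric weights $w_{kl}\in(0,1]$, let $w_m$ be their minimum over distinct $k,l\in\operatorname{supp}m$, with $w_m=1$ if there is no such pair. Put
$$
|P|_w=\sum_m4^{|m|}w_m\max_y|c_m(y)|,\qquad\Delta_w=\max_{k\ne l}w_{kl}|\delta_{kl}|.
$$
Since $w_{m+m'}\le w_m$, we have $|P_1P_2|_w\le|P_1|_w\|P_2\|$. We use the weights $w\equiv1$ and $w=\kappa$.

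A *one-good factor* is a ratio $M^V/M^{V\setminus\{l\}}$ with $l\in V$, or its inverse, possibly with some entries of $y$ held fixed.

**Lemma A.2.** *Every $M^V$ is invertible in $\mathcal A$. Every one-good factor $Q$ satisfies $\|Q-1\|\le CB$. Each monomial of $Q-1$ contains at least two distinct variables, and the coefficient of $t^m$ depends on $y$ only through its entries in $\operatorname{supp}m$. A product $P$ of at most $n$ one-good factors satisfies*
$$
\|P\|\le2^{n/(D+1)},\qquad|\tilde P-P|_w\le Cn2^{n/(D+1)}dB\,\Delta_w .
$$

**Lemma A.3.** *There is an absolute constant $\Lambda\ge2$ such that*
$$
|\varphi_j(x,y)|\le C\Lambda^{\nu(x)}\pi(x),\qquad|\tilde\varphi_j(x,y)-\varphi_j(x,y)|\le Cd\|\delta\|_\infty\Lambda^{\nu(x)}\pi(x).
$$
*If $\nu(x)=0$, then*
$$
\varphi_j(x,y)=\partial_j\pi(x)+y_j[(R_j-1)_y(\partial)\partial_j\pi](x),\qquad R_j\equiv e^{t'\Gamma e_j}M_{y^0}/M_{y^1}. \tag{A.1}
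$$

**Lemma A.4.** *Write $Y=Y_\Gamma(u)$. If $|v|\le1$ and $k,l$ are distinct elements of $\operatorname{supp}m$, then $|\int v(Y)\partial^m\mu\,du|\le C\kappa_{kl}$. For $k\ne j$ and $l\ne j$,*
$$
\Big|\int Y_jY_k\,\partial_j\partial_l\mu\,du-\kappa_{jk}1[l=k]\Big|\le CB\kappa_{jl}.
$$

Let $\hat\kappa_{jk}$ be the sample mean of $1[\nu(X)=0]Y_jY_k\,\partial_j\partial_k\pi(X)/f(X)$.

**Lemma A.5.** *Under C1–C4, there is a random variable $Z\ge0$ with $\mathbb EZ\le C\sqrt{W\log J/N}$ such that, for all $\tilde\Gamma\in\mathcal G$ and $j\ne k$,*
$$
|\mathbb E\psi_{jk}(\tilde\Gamma)-\kappa_{jk}\delta_{jk}|\le\frac{\Delta(\tilde\Gamma)}{16},\qquad
|\bar\psi_{jk}(\tilde\Gamma)-\kappa_{jk}\delta_{jk}|\le\frac{\Delta(\tilde\Gamma)}{16}+Z, \tag{A.2}
$$
*and $|\hat\kappa_{jk}-\kappa_{jk}|\le\kappa_{jk}/16+Z$.*

### A.1 Proof of Theorem 2.1

Fix $j$ and the entries of $y$ other than $y_j$. Put $G(x)=G_{jy}(x+\Gamma y^1)$. This function and all its derivatives are integrable, and (2.5) says that
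$$
\varphi_j(\cdot,y^0)=\partial_j\mathcal K^\Gamma_{y^1}G,\qquad\varphi_j(\cdot,y^1)=\partial_j\mathcal K^\Gamma_{y^0}G .
$$
By (2.4) and commutativity,
$$
\sum_{b=0}^1\int1[Y_\Gamma(x+\epsilon)=y^b]\,\varphi_j(x,y^b)\,dx=\int_{O_{y^0}\cup O_{y^1}}(\partial_j\mathcal K^\Gamma_{y^0}\mathcal K^\Gamma_{y^1}G)(u-\epsilon)\,du .
$$
The right side is zero, because $u_j$ ranges over the whole line up to a null set. The translations in (2.5) move each coordinate by at most $B+\gamma<1$, so $\varphi_j$ is supported in $\mathcal X$, where $f>0$. Multiplying by $y_k$ and summing over the entries other than $y_j$ proves the first assertion.

The proof of Lemma A.5 uses only this assertion. The second assertion follows from (A.2). Finally, if $\tilde\Gamma$ and some taste distribution generate the observed distribution, the first assertion applied to that model gives $\mathbb E\psi(\tilde\Gamma)=0$. Hence $\Delta(\tilde\Gamma)=0$ and $\tilde\Gamma=\Gamma$. ∎

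### A.2 Proof of Theorem 2.2

The set $\mathcal G$ is compact and $\bar\psi$ is continuous by Lemma A.3, so a measurable minimizer exists. Applying (A.2) at $\hat\Gamma$ and at $\Gamma$ gives
$$
\tfrac{15}{16}\Delta(\hat\Gamma)\le\|\bar\psi(\hat\Gamma)\|_\infty+Z\le\|\bar\psi(\Gamma)\|_\infty+Z\le2Z .
$$
Take expectations. If $\bar\psi$ is perturbed uniformly, twice the size of the perturbation is added to the right side. Together with Lemma A.3, this proves Remark 2.1. ∎

### A.3 Proof of Corollary 2.1

In this proof we choose units so that $\sigma=1$.

**Construction of $\pi_0$.** Let $\rho(z)=\prod_{k\ge1}\{\sin(z/k^2)/(z/k^2)\}^2$. This entire function is nonnegative on $\mathbb R$, with $\rho(0)=1$. The inequality $|\sin z/z|\le e^{|\operatorname{Im}z|}\min(1,1/|z|)$ gives
$$
|\rho(z)|\le4\exp(4|\operatorname{Im}z|-\sqrt{|z|}/2).
$$
Cauchy's estimate on a circle of radius $n$ yields $|\rho^{(n)}(x)|\le4e^{5n}e^{-\sqrt{|x|}/2}$.

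Let $v(x)=e^{-\sqrt{|x|}/4}$. The ratio $v(x-u)/v(x)$ lies between $e^{-\sqrt{|u|}/4}$ and $e^{\sqrt{|u|}/4}$. Therefore $\rho*v\ge cv$ and $|(\rho*v)^{(n)}|\le Ce^{5n}v$. Dilating and normalizing $\rho*v$ gives a symmetric 1-flat density $\pi_0$ with the stated tails. The same argument with $v(x)=(1+x^2)^{-1}$ gives a function $v_0$ comparable to $(1+x^2)^{-1}$, with $|v_0^{(n)}|\le C^nv_0$.

**Parts (i) and (ii).** Take $\pi=\pi_0^{\otimes J}$ and $r=1$. Then $\kappa_{jk}\ge cq$. Let $\omega\le Ce^{-c\sqrt L}$ be the $\pi_0$-probability of $\{|x|>L-3\}$. Since $\Lambda^\nu1[\nu\ge1]\le2(\Lambda^\nu-1)$, independence gives
$$
\eta\le2\{(1+\Lambda\omega)^J-1\},\qquad\int\Lambda^{2\nu}\pi\le(1+\Lambda^2\omega)^J. \tag{A.3}
$$
The choice of $L$ makes $\omega$ at most a sufficiently small multiple of $q/J^2$, which implies C4. In (i) we have $\pi\le f$ on $\mathcal X$, so $W\le2$, and Theorem 2.2 gives the bound. In (ii), $W$ is finite because $1/f$ is bounded on $\mathcal X$.

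**Part (iii).** Let $\phi$ be the standard normal density and let $\Omega=C\sqrt{\log(J/q)}$. Take a smooth even function $\vartheta$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\phi_\Omega$ have Fourier transform $e^{-t^2/2}\vartheta(t/\Omega)$, and put $b(x)=e^{-\Omega^2/4}/(1+x^2)$. Bounding the $L^1$ norms of the Fourier transforms and of their second derivatives gives
$$
(1+x^2)|\phi_\Omega^{(n)}|\le C(C\Omega)^n\quad(n\geq0),\qquad|\phi_\Omega^{(n)}-\phi^{(n)}|\le C(C\Omega)^nb\quad(n\le\Omega^2).
$$
The Hermite bound $|\phi^{(n)}(x)|\le(|x|+\sqrt n)^n\phi(x)$, used separately for $|x|\le2\Omega$ and $|x|>2\Omega$, gives $|\phi^{(n)}|\le C(C\Omega)^n(\phi+b)$ for $n\le\Omega^2$.

For a large absolute $C_1$, the density $\pi_1$ proportional to $\phi_\Omega+C_1e^{-\Omega^2/4}v_0$ is therefore comparable to $\phi+b$ and is $C\Omega$-flat. For $n>\Omega^2$, flatness follows from the first displayed bound and $1\le e^{n-\Omega^2/4}$.

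Take $\pi=\pi_1^{\otimes J}$, $r=C\Omega$ and $L=\Omega/2$. Then $\pi_1/\phi\le1+Ce^{-\Omega^2/8}$ on $[-L,L]$, and (A.3) holds with $\omega\le Ce^{-\Omega^2/32}$. Also $\kappa_{jk}\ge cq$. These bounds give C2–C4 with $W\le2$, and Theorem 2.2 applies. ∎

### A.4 Proof of Theorem 2.3

Theorem 2.2 gives $P(\hat E=E)\to1$. Identify a symmetric matrix supported on $E$ with its vector of entries $\theta$, and put $K=\operatorname{diag}(\kappa_E)$.

With probability tending to one, the box $\{\theta:\Delta(\theta)\le2Z\}$ lies in $\mathcal G$. By (A.2), the continuous map $\theta\mapsto\theta-K^{-1}\bar\psi_E(\theta)$ sends this box into itself. Brouwer's theorem gives a zero of $\bar\psi_E$. Hence, with probability tending to one, $\bar\psi_E(\check\Gamma)=0$, and (A.2) implies $\Delta(\check\Gamma)\le2Z=o_p(1)$.

We next check differentiability. Each integral against $h_A$ is a signed sum of integrals over polytopes
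$$
\{a\in[0,B]^A:a(T)\ge g_T\text{ for }T\subset V,\ |T|\ge2\}.
$$
The integral of a continuous Banach-valued function over this polytope is continuously differentiable in $(g_T)$. Indeed, its partial derivative in $g_T$ is a constant multiple of the integral over the section $a(T)=g_T$. This integral is continuous by dominated convergence, because no other bounding hyperplane is parallel to that section.

The $g_T$ are linear in $\Gamma$, and inversion in $\mathcal A$ is smooth. Thus (2.5) is continuously differentiable in $\theta$. By Lemma A.3, $\psi_E$ is Lipschitz in $\theta$ with a square-integrable constant, so $\mathbb E\psi_E$ is differentiable. By (A.2), the maximal absolute row sum of $\mathbb VK^{-1}-I$ is at most $1/16$.

Theorem 5.21 of van der Vaart (1998) states that a consistent zero of a sample moment has the sandwich normal limit under the following conditions: the moment function is square integrable and locally Lipschitz with a square-integrable constant, and its mean vanishes and has a nonsingular derivative at the true value. These have been verified. The variance bound follows because $K\mathbb V^{-1}$ has absolute row sums at most $16/15$ and $\mathbb E\psi_{jk}^2\le CW$. ∎

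### A.5 Proof of Theorem 2.4

Put $\lambda=C\alpha^{-1}(\sqrt{W\log J/N}+\eta)$. Note that $W\ge(1-\eta)^2\ge1/4$ by the Cauchy–Schwarz inequality.

**Iteration.** Suppose that $Z\le\lambda$ and that $\bar\psi$ can be evaluated on $\mathcal G$ with error at most $\lambda$. Start from $\tilde\Gamma=0$ and $b=\gamma$, so that $\Delta(\tilde\Gamma)\le b$. Given such a pair $(\tilde\Gamma,b)$, compute $z_{jk}=\hat\kappa_{jk}\tilde\Gamma_{jk}-\bar\psi_{jk}(\tilde\Gamma)$ for $j<k$, using the approximate values. Lemma A.5 gives
$$
|z_{jk}-\hat\kappa_{jk}\Gamma_{jk}|\le b_*\equiv b/8+3\lambda .
$$
Set the new entry to zero if $|z_{jk}|\le b_*$. Otherwise $\hat\kappa_{jk}\ne0$, and we set it to the projection of $z_{jk}/\hat\kappa_{jk}$ onto $[-\gamma,\gamma]$.

The new symmetric matrix vanishes wherever $\Gamma$ does, so it belongs to $\mathcal G$. Its error satisfies $|\hat\kappa_{jk}\delta_{jk}|\le2b_*$. By Lemma A.5,
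$$
\kappa_{jk}|\delta_{jk}|\le2|\hat\kappa_{jk}\delta_{jk}|+Z\le b/2+13\lambda .
$$
Replace $b$ by the right side. After $\lceil\log_2N\rceil$ steps, $b\le C\lambda$. The algorithm stops if an update is undefined or leaves $\mathcal G$.

**Evaluation.** Discard the observations with $\nu\ge1$. By Lemma A.3, the resulting error is uniformly bounded by a variable with mean at most $C\eta$. For the other observations, use (A.1). The sample mean of $1[\nu=0]\pi/f$ has expectation at most one. By Markov's inequality, it therefore suffices to compute the coefficients of $R_j$ with total absolute error $C/N$.

Let $n=\lceil\log_2N\rceil$. Since $\|R_j\|\le C$, terms of degree above $n$ contribute at most $C4^{-n}$. Setting the other variables to zero shows that the coefficient of $t^m$ can be computed in the model restricted to $V=\operatorname{supp}m\cup\{j\}$. It vanishes unless $V$ is connected under the current matrix, because components not containing $j$ cancel from $R_j$. By the counting bound (C.1) below, at most $(Cd)^{n+1}$ pairs $(m,y_V)$ remain. They can be listed by growing connected sets from $j$.

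For $A\subset V$, the required coefficients of $\zeta_A$ are integrals over $[0,B]^A$. Their integrands are bounded by $2^{n+1}$ and can be evaluated in $C^{n+1}$ operations. Power-series division involves only the at most $2^n$ monomials dividing $t^m$. It magnifies small errors by at most $C^{n+1}$, since $\|(M^V)^{\pm1}\|\le2^{n+1}$.

Thus accuracy $(Cd)^{-C(n+1)}$ for each integral is sufficient. By Hoeffding's inequality, Monte Carlo integration achieves this for all integrals and iterations, with probability at least $1-\alpha/2$, in polynomial time for fixed $d$. The constant in $\lambda$ can be chosen so that the Markov bounds, including $Z\le\lambda$, hold with probability at least $1-\alpha/2$. ∎

### A.6 Proof of Theorem 2.5

(i) Let $g=\Gamma_{12}>2L$ and $\tilde g>g$. A consumer with $\epsilon_1\ge\epsilon_2$ has $u_2-u_1\le2L$ at every price in the window. She never chooses $(0,1)$, since that requires $u_2\ge0$ and $u_1\le-g$. Replace $g$ by $\tilde g$ and lower her $\epsilon_2$ by $\tilde g-g$. This lowers the utility of $(0,1)$ and leaves the other three utilities unchanged, so her choices are unchanged. Treat consumers with $\epsilon_1<\epsilon_2$ symmetrically.

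If $g<-2L$, replace $y_2$ by $1-y_2$. The stand-alone utilities become $u_1+g$ and $-u_2$, the interaction becomes $-g$, and the preceding argument applies.

(ii) Let $\sigma=1$, and fix $n=\lfloor J/2\rfloor$ disjoint pairs. Compare $\Gamma=0$ with the $n$ matrices that give one of these pairs the interaction
$$
b=\min\big\{\gamma,\sqrt{\log(1+n)/(16N)}\big\}.
$$
For that pair, each choice region contains the orthant $\{s\circ u>b\}$ and is contained in $\{s\circ u\ge-b\}$. The logarithm of the logistic distribution function is 1-Lipschitz. Hence the one-observation likelihood ratio lies in $[e^{-2b},e^{2b}]$ and has variance at most $16b^2$ under $\Gamma=0$.

Under $\Gamma=0$ and conditional on $X$, the ratios for different pairs are independent with mean one. The likelihood ratio of the uniform mixture of the $n$ sample distributions therefore has variance at most $(e^{16Nb^2}-1)/n\le1$. The mixture is thus within total variation distance $1/2$ of the null distribution. Applying this to the event $\{\|\tilde\Gamma_N\|_\infty\ge b/2\}$ shows that the maximal risk is at least $b/8$. ∎

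## B Proof of Theorem 3.1

Let $r=1$. After decreasing $c_0$, Lemmas A.1 and A.2 apply to $\mathcal G(2d,2\gamma)$. Put $G=(e^{t'\Gamma y}/M_y)(\partial)\pi$. Then $\mathcal K_y^\Gamma G=\pi$ and $\mathcal K_y^{\Gamma^*}G=T_y(\partial)\pi$. By (2.4), both sides of (3.1) equal $\int_{O_y}(\mathcal K_y^\Gamma\mathcal K_y^{\Gamma^*}G)(u-\epsilon)\,du$.

In both cases, $\Gamma$ and $\Gamma^*$ agree after goods $j$ and $k$ are removed. Thus $M^*/M$ is a product of two one-good factors for $\Gamma^*$ and two for $\Gamma$. The exponent in $T$ has norm at most $16B$. Hence $\|T\|\le C$, and likewise $\|\hat T\|\le C$.

Conditional on the first sample, $\hat\tau$ has variance at most $CW/N$. By (3.1), its conditional bias differs by at most $C\eta$ from
$$
\int v(Y)\,[(\hat T-T)_Y(\partial)\mu](u)\,du,\qquad Y=Y_\Gamma(u). \tag{B.1}
$$
In case (i), $\hat T$ and $T$ have the same exponential factor. By Lemma A.2, every monomial of $\hat T-T$ contains two distinct variables, and $|\hat T-T|_\kappa\le C\Delta(\hat\Gamma)$. Lemma A.4 bounds (B.1) in absolute value by $C\Delta(\hat\Gamma)$.

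In case (ii), Lemma A.2 and the Lipschitz bound for the exponential give $\|\hat T-T\|\le Cd\|\hat\Gamma-\Gamma\|_\infty$, which also bounds (B.1). Theorem 2.2 completes both cases. ∎

## C Proofs of Technical Lemmas

### C.1 Proof of Lemma A.1

For $l\notin T$ we have $g_{T\cup\{l\}}\le g_T+B$. Hence $H_{V\cup\{l\}}=H_V$ when $a_l\ge B$, and the terms of $h_A$ cancel in pairs if $l\in A$. Also $H_{\{l\}}=H_\emptyset=1$, and the bound on $|h_A|$ is immediate.

If $A_1$ and $A_2$ are disjoint and not adjacent, then $g_T=g_{T\cap A_1}+g_{T\cap A_2}$ for $T\subset A_1\cup A_2$. Thus $H_V=H_{V\cap A_1}H_{V\cap A_2}$ for $V\subset A_1\cup A_2$, which gives the factorization.

Möbius inversion gives $H_{[J]}=\sum_Ah_A$. Put $z=-\Gamma y-\epsilon$. By (2.2), the left side of (2.4) equals $\sum_A\int_{\mathbb R_+^J}h_A(a)G(z+s\circ a)\,da$. The fundamental theorem of calculus, applied in each coordinate of $A$, gives
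$$
\int_{\mathbb R^J_+}(\zeta_A(\partial)G)(z+s\circ a)\,da=\int_{\mathbb R^J_+}h_A(a)G(z+s\circ a)\,da .
$$
Sum over $A$ and substitute $u=s\circ a$. ∎

### C.2 Proof of Lemma A.2

**Preliminary bounds.** A connected set of size $k$ containing a given vertex is determined by a search with at most $Dk$ membership queries, of which $k-1$ have a positive answer. The number of such sets is therefore at most
$$
\binom{Dk}{k-1}\le(eD)^{k-1}. \tag{C.1}
$$

Let $|A|=k$. The indicators $\tilde H_V$ and $H_V$ can differ only if $a(T)$ lies between $g_T$ and $\tilde g_T$ for some nonempty $T\subset V$. Within $[0,B]^A$, each such slab has volume at most $B^{k-1}|\tilde g_T-g_T|$. There are $3^k$ pairs $T\subset V\subset A$, so
$$
\int|\tilde h_A-h_A|\,da\le8^kB^{k-1}\max_{l,l'\in A}|\delta_{ll'}|. \tag{C.2}
$$
Every monomial of $\zeta_A$ has support exactly $A$. Expanding the exponential in (2.3) and using $4B\le1$, we obtain, with $z=100B$,
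$$
\|\zeta_A\|\le2^k(e^{4B}-1)^k\le z^k,\qquad|\tilde\zeta_A-\zeta_A|_w\le(32e)^kB^{k-1}\Delta_w\le100z^{k-1}\Delta_w. \tag{C.3}
$$
Note that $Dz=200dB$ can be made as small as needed.

**Induction.** Put $b=1/(2D+2)$ and $\ell=1600eDz\Delta_w$. We show by induction on $|V|$ that $M^V$ is invertible and that $Q=M^V/M^{V\setminus\{l\}}$ satisfies
$$
\|Q-1\|\le8eDz^2\le b,\qquad|\tilde Q-Q|_w\le\ell. \tag{C.4}
$$
The first bound is proved for both matrices. The induction starts from $M^\emptyset=1$.

Ratios satisfying (C.4) have $\|Q^{\pm1}\|\le(1-b)^{-1}\le2^{1/(D+1)}$ and $|\tilde Q^{\pm1}-Q^{\pm1}|_w\le(1-b)^{-2}\ell$. By telescoping, a product $P$ of at most $n$ such ratios or their inverses satisfies
$$
\|P\|\le2^{n/(D+1)},\qquad|\tilde P-P|_w\le2n2^{n/(D+1)}\ell. \tag{C.5}
$$
Separating the component that contains $l$ in (2.3) gives
$$
Q=1+\sum_{\substack{l\in A\subset V,\ |A|\ge2\\A\text{ connected}}}\zeta_A\,\frac{M^{V\setminus\bar A}}{M^{V\setminus\{l\}}}. \tag{C.6}
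$$
The last ratio is a product of at most $(D+1)|A|$ one-good factors for smaller sets. By (C.1), (C.3) and (C.5),
$$
\|Q-1\|\le\sum_{k\ge2}(eD)^{k-1}(2z)^k\le8eDz^2,
$$
$$
|\tilde Q-Q|_w\le\sum_{k\ge2}(eD)^{k-1}2^k\big\{100z^{k-1}\Delta_w+2(D+1)kz^k\ell\big\}\le\frac\ell2+C(Dz)^2\ell\le\ell .
$$
This proves (C.4). It also shows that $Q$, and hence $M^V$, is invertible.

The stated bounds follow from (C.4) and (C.5), since fixing entries of $y$ increases neither norm. The two statements about monomials hold for each $\zeta_A$ with $A\ne\emptyset$. They are preserved by the sums, products and Neumann series in (C.6). ∎

### C.3 Proof of Lemma A.3

Fix $x$, let $S=\{l:|x_l|>L-3\}$, and put $\chi_S(x)=\prod_{l\in S}\chi_0(x_l)$. Near every point at which (2.5) evaluates $G_{jy}$, we have $\chi=\chi_S$. If $S=\emptyset$, this gives (A.1).

Let $y'$ be $y$ with its $j$th entry reversed. Call $A$ admissible if each of its components meets $S$; the empty set is admissible. Every subset of $[J]$ splits uniquely into an admissible set $A$ and a subset of $V_A=[J]\setminus(S\cup\bar A)$. Hence $M_{y'}=\sum_A\zeta_{A,y'}M^{V_A}_{y'}$, where the sum is over admissible sets.

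The operator $M_{y'}^{V_A}(\partial)$ involves no coordinate in $S$, so it commutes with multiplication by $\chi_S$. Therefore
$$
\varphi_j(x,y)=\sum_{A\text{ admissible}}\big[\partial_j\zeta_{A,y'}(\partial)\{\chi_SP_A(\partial)\pi\}\big](x+y_j\Gamma e_j),\qquad P_A=M^{V_A}_{y'}/M_{y^1}. \tag{C.7}
$$
Passing through $M^{V_A\setminus\{j\}}$, which does not depend on $y_j$, writes $P_A$ as a product of at most $|S|+(D+1)|A|+2$ one-good factors. Lemma A.2 gives
$$
\|P_A\|\le C^{|S|+|A|+1},\qquad\|\tilde P_A-P_A\|\le C^{|S|+|A|+1}d\|\delta\|_\infty .
$$

The term for $A$ in (C.7) integrates a derivative of order $|A|+1$ against $h_A$, and $\int|h_A|\le(2B)^{|A|}$. The evaluation points lie within $\ell^1$-distance $(|A|+1)B$ of $x$. By Leibniz's rule and flatness, the term is at most $C^{|S|+1}(CB)^{|A|}\pi(x)$ in absolute value. Assigning each component of $A$ to its smallest element in $S$ and using (C.1), we get
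$$
\sum_{A\text{ admissible}}(CB)^{|A|}\le\Big(1+\sum_{k\ge1}(eD)^{k-1}(CB)^k\Big)^{|S|}\le(1+2CB)^{|S|}. \tag{C.8}
$$
This proves the first bound.

For the second bound, change $P_A$, the translation and $h_A$ in turn.

- Changing $P_A$ costs at most $C^{|S|+1}d\|\delta\|_\infty\pi(x)$ in total, by the same calculation.
- Changing the translation requires one more derivative and has the same bound, because $\|\delta e_j\|_1\le2d\|\delta\|_\infty$. No coordinate of $\chi_S$ is differentiated more than three times.
- By (C.2), changing $h_A$ costs at most $C^{|S|+1}\|\delta\|_\infty\pi(x)B^{-1}\sum_{A\ne\emptyset}(CB)^{|A|}$, where the sum is over admissible sets. By (C.8), $B^{-1}$ times this sum is at most $C|S|2^{|S|}$.

Taking $\Lambda$ large enough proves the lemma. ∎

### C.4 Proof of Lemma A.4

On each of the half-lines $u_l>B$ and $u_l<-B$, the whole bundle $Y_\Gamma(u)$ is constant in $u_l$, and $Y_l=1[u_l>0]$. Let $\vartheta$ be a fixed smooth function that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$.

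If $G$ and all its derivatives are integrable, the function $\partial_l\{(1-\vartheta(u_l))G\}$ vanishes for $|u_l|\le B$ and integrates to zero on each of these half-lines. Using this in two distinct coordinates gives
$$
\int v(Y)\,\partial_k\partial_lG\,du=\int v(Y)\,\partial_k\partial_l\{\vartheta(u_k)\vartheta(u_l)G\}\,du. \tag{C.9}
$$
Take $G=\partial^{m-e_k-e_l}\mu$. The right side is at most $C\int_{[-1,1]^2}\mu_{kl}\le C\kappa_{kl}$ in absolute value. This proves the first assertion.

For the second, apply (C.9) in coordinates $j,l$, with $G=\mu$ and $v(Y)=Y_jY_k$. Replacing $Y_jY_k$ by $1[u_j>0,u_k>0]$ on the right side changes it by at most
$$
C\int1\big[|u_j|\le1,\ |u_l|\le1,\ \min(|u_j|,|u_k|)\le B\big]\mu\,du\le CB\kappa_{jl}.
$$
Here we used $\mu_{jl}\le e^2\kappa_{jl}$ on $[-1,1]^2$ and, if $k\ne l$, the bound of one on the conditional density of $u_k$. After the replacement, the integral equals $\mu_{jk}(0,0)$ if $l=k$. Otherwise it vanishes on integrating over $u_l$. ∎

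### C.5 Proof of Lemma A.5

**Linearization.** Write $R_j=e^{t'\Gamma e_j}P$. The series $P=M_{y^0}/M_{y^1}$ is a product of two one-good factors, since $M^{[J]\setminus\{j\}}$ does not depend on $y_j$. Moreover,
$$
e^{t'\tilde\Gamma e_j}-e^{t'\Gamma e_j}=(t'\delta e_j)P_0,\qquad P_0=\int_0^1e^{t'(\Gamma+b\delta)e_j}\,db,\qquad\|P_0-1\|\le CB .
$$
It follows that
$$
\Phi\equiv t_j(\tilde R_j-R_j)=\sum_l\delta_{jl}t_jt_l+\Xi,\qquad
\Xi=t_j(t'\delta e_j)(P_0\tilde P-1)+t_je^{t'\Gamma e_j}(\tilde P-P).
$$
Each row of $\delta$ has at most $2d$ nonzero entries, so $|t_j\,t'\delta e_j|_w\le32d\Delta_w$. Lemma A.2, used with $w=\kappa$ and with $w\equiv1$, gives
$$
|\Xi|_\kappa\le CdB\,\Delta(\tilde\Gamma),\qquad\|\Phi\|\le Cd\|\delta\|_\infty\le C. \tag{C.10}
$$
Every monomial of $\Xi$ contains two distinct variables. By Lemma A.4,
$$
\Big|\int Y_jY_k\,\Phi_Y(\partial)\mu\,du-\kappa_{jk}\delta_{jk}\Big|\le CB\sum_{l\neq j}\kappa_{jl}|\delta_{jl}|+C|\Xi|_\kappa\le Cc_0\Delta(\tilde\Gamma). \tag{C.11}
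$$

**Expectations.** By Lemma A.3, $\psi_{jk}(\tilde\Gamma)-\psi_{jk}(\Gamma)=\xi_1+\xi_2$, where
$$
\xi_1=1[\nu=0]Y_jY_k\frac{\Phi_Y(\partial)\pi}{f},\qquad|\xi_2|\le Cd\|\delta\|_\infty\beta,\qquad\beta=1[X\in\mathcal X,\nu\ge1]\frac{\Lambda^\nu\pi}{f},
$$
with all functions evaluated at $X$. We have $\mathbb E\beta\le\eta$ and $\mathbb E\beta^2\le W$.

By (C.10), $\mathbb E\xi_1$ differs from the integral in (C.11) by at most $Cd\|\delta\|_\infty\eta$. Assumption C4 gives $d\|\delta\|_\infty\eta\le c_0\Delta(\tilde\Gamma)$. Since $\mathbb E\psi_{jk}(\Gamma)=0$, the first inequality in (A.2) follows for small $c_0$. In the same way,
$$
|\mathbb E\hat\kappa_{jk}-\kappa_{jk}|\le CB\kappa_{jk}+\eta\le\kappa_{jk}/16 .
$$

**Sampling error.** For i.i.d. vectors $\xi_i\in\mathbb R^p$, symmetrization and Hoeffding's lemma give the standard inequality
$$
\mathbb E\|\bar\xi-\mathbb E\xi\|_\infty\le\{8\log(2p)\,\mathbb E\|\xi\|_\infty^2/N\}^{1/2}. \tag{C.12}
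$$
For $n\ge1$, let $Z_n$ be the largest absolute difference between the sample and population means of the variables
$$
1[\nu=0]\,Y_jY_k\,1[Y_{\operatorname{supp}m}=z]\,\partial^m\pi/f,
$$
over $j\ne k$, $|m|=n$ and binary patterns $z$. There are at most $J^2(2J)^n$ such variables, and each is bounded by $1[X\in\mathcal X]\pi/f$. Hence $\mathbb EZ_n\le C\sqrt{nW\log J/N}$.

By Lemma A.2, the coefficient of $t^m$ in $\Phi$ depends only on $y_{\operatorname{supp}m}$, which takes at most $2^{|m|}$ values. Consequently, uniformly in $\tilde\Gamma$, $j$ and $k$,
$$
|\bar\xi_1-\mathbb E\xi_1|\le\|\Phi\|\sum_{n\ge1}2^{-n}Z_n,\qquad|\bar\xi_2|\le Cc_0\Delta(\tilde\Gamma)+C|\bar\beta-\mathbb E\beta| .
$$
Also $|\hat\kappa_{jk}-\mathbb E\hat\kappa_{jk}|\le Z_2$. The remaining assertions therefore hold with
$$
Z=\|\bar\psi(\Gamma)\|_\infty+C|\bar\beta-\mathbb E\beta|+C\sum_{n\ge1}2^{-n}Z_n .
$$
Finally, $\mathbb E\psi(\Gamma)=0$, and $\mathbb E\|\psi(\Gamma)\|_\infty^2\le CW$ by Lemma A.3. Thus (C.12) gives $\mathbb EZ\le C\sqrt{W\log J/N}$. ∎
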